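# Clifford's theorem for vector bundles on surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sun proved that a special divisor $L\not\sim K$ on a minimal surface of general type satisfies $h^0(L)\le 1+KL/2$. We prove the sharp inequality $h^0(E)\le \operatorname{rk}E+K\cdot c_1(E)/2$ for special bundles of every rank with no summand $\mathcal O(K)$. Equality in positive degree forces the bicanonical map to be non-birational. We prove the same inequality for all semistable bundles of slope in $[0,K^2)$ when $q=0<p_g$, or when there is a smooth non-hyperelliptic canonical curve. On every surface with $q=0<p_g$ we obtain a sharp form of the Le Potier–Simpson bound, for every polarization. The main tool is an extension of Mukai's inequality from K3 surfaces to all surfaces with $p_g>0$.

## 1. Introduction

Surfaces are smooth, connected and projective over $\mathbb C$. We write $K$ for the canonical divisor and $\varphi_L$ for the map defined by $|L|$.

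### Previous results

Let $X$ be a minimal surface of general type. Sun's Clifford theorem [Sun, Theorem 0.2] states that if $L$ and $K-L$ are effective and $L\not\sim K$, then
$$h^0(L)\le 1+\tfrac12KL. \tag{1}$$
Sun describes $\varphi_L$ in the case of equality. He also proves [Sun, Proposition 2.1] that, whenever $KL\ge0$,
$$h^0(L)\le\max\Big\{1+\frac{KL}2,\ 2+\frac{(KL)^2}{2K^2}\Big\}. \tag{2}$$

On curves, Clifford's theorem was extended to semistable bundles by Xiao [BGN, Theorem 2.1] and refined by Re [Re]. On surfaces, sharp bounds in higher rank are known for $\mathbb P^2$ [CHR] and $\mathbb P^1\times\mathbb P^1$ [Ra]. The Clifford theorem of [CMR] assumes $KH\le0$ for the polarization $H$. See also [FL] for K3 surfaces, and [GK] for Brill–Noether theory on regular surfaces under triviality or negativity assumptions on $K$.

For surfaces of general type, the best general bound in higher rank known to me is that of Le Potier and Simpson, as improved by Langer [Lan]. For $H$ very ample and $E$ semistable of rank $r$ and slope $\mu\ge 0$, it has the form
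$$h^0(E)\le rH^2\binom{\mu/H^2+f(r)+2}{2}, \tag{3}$$
where $f(r)\ge0$ grows like $\log r$. It does not give (1) or (2), even for $r=1$.

### New results

Call a vector bundle $E$ *special* if $E$ and $E^\vee\otimes \mathcal O(K)$ are both generically generated by global sections. In rank one this is Sun's definition.

**Theorem A.** *Let $X$ be a minimal surface of general type, and let $E$ be a vector bundle of rank $r$ and degree $d=K\cdot c_1(E)$. Take slopes with respect to $K$. Assume one of the following.*

* *(a) $E$ is special, and $\mathcal O(K)$ is not a direct summand of $E$.*
* *(b) $0\le\mu_{\min}(E)\le\mu_{\max}(E)<K^2$, and $q=0<p_g$.*
* *(c) $0\le\mu_{\min}(E)\le\mu_{\max}(E)<K^2$, and some smooth irreducible non-hyperelliptic curve on $X$ is numerically equivalent to $K$.*

*Then*
$$h^0(E)\le r+\frac d2 .$$
*If $d>0$, the inequality is strict in case (c), and it is strict in cases (a) and (b) whenever $\varphi_{2K}$ is birational.*

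Inequality (1) is the case $r=1$ of (a). The slope condition in (b) and (c) holds for every semistable bundle with $0\le d<rK^2$. The curve in (c) exists, for instance, whenever $|K|$ is base point free and $\varphi_{2K}$ is birational.

Equality is attained by stable bundles of every rank. Moreover, if $q=0<p_g$ and $K^2\ge10$, then in each rank equality occurs in (b) with $d>0$ if and only if $X$ has a genus 2 fibration (§8).

The next theorem extends (2) to all ranks and all polarizations when $q=0<p_g$. On these surfaces it replaces (3) by a sharp bound with no logarithmic term and no very ampleness hypothesis.

**Theorem B.** *Let $X$ be any surface with $q=0<p_g$, and let $H$ be a nef and big divisor. Let $\delta$ be the least $H$-degree of a fibre of a nonconstant morphism $X\to\mathbb P^1$, with $\delta=\infty$ if there is none. Let $\mu\ge0$. Every torsion-free sheaf $E$ of rank $r$ with $\mu_{\max}(E)\le\mu$ satisfies*
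$$h^0(E)\le r\max\Big\{1+\frac\mu\delta,\ 2+\frac{\mu^2}{2H^2}\Big\}.$$
*Each of the two terms is attained in every rank.*

Theorems A(b) and B rest on the following inequality.

**Theorem C.** *Let $Y$ be a surface with $p_g>0$. Let $E$ be a globally generated bundle of rank $r$ on $Y$ with $H^1(E^\vee)=0$. Then*
$$c_1(E)^2\ge 2r\,\big(h^0(E)-r\big)-2\dim\operatorname{End}E .$$

On a K3 surface this follows from Mukai's computation of $\chi(E,E)$ [Mu]. For $r=1$ it is the classical inequality $L^2\ge2h^0(L)-4$.

**Corollary D.** *A minimal surface of general type with $q=0<p_g$ satisfies*
$$h^1(T_X)\le10\chi(\mathcal O_X)+\tfrac14K^2+4 .$$
*In particular, this bounds its number of moduli.*

For these surfaces, [Sun, Theorem 5.2] has $\frac52K^2$ in place of $\frac14K^2$. Catanese's stronger bound $10\chi+q+1$ [Ca] requires a smooth canonical curve.

I do not prove the semistable form of Theorem A on surfaces satisfying neither the hypothesis in (b) nor that in (c). Part (a) holds on all minimal surfaces of general type.

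The proofs use two familiar constructions: cokernels of general sections, as for Lazarsfeld–Mukai bundles [Laz], and the dual span construction, as used by Butler [Bu]. The new steps are an orthogonality argument in an Ext group (§3) and a descent to a pair of stable bundles that are dual spans of each other (§4).

## 2. Preliminaries

### Slopes

Fix a nef and big divisor $H$. Put $\deg E=H\cdot c_1(E)$ and $\mu(E)=\deg E/\operatorname{rk}E$. Let $\mu_{\max}(E)$ be the largest slope of a nonzero subsheaf, and $\mu_{\min}(E)$ the smallest slope of a nonzero torsion-free quotient. Stability means slope stability. We use these standard facts.

* Saturated subsheaves of bundles on a surface are locally free, and sections of bundles extend across finite sets.
* Every nonzero bundle has a saturated stable subsheaf of slope $\mu_{\max}$. Stable bundles are simple and have stable duals.
* A nonzero effective nef divisor has positive degree, by the Hodge index theorem. Hence a line bundle of degree $0$ has $h^0\le1$.

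### Bundles on curves

Let $G$ be a bundle of rank $s$ on a smooth curve of genus $g\ge2$.

* **(C0)** If $G$ is generically generated, then $h^0(G)\le s+\deg G$ and $s-h^0(G^\vee)\le\deg G$. This follows from an injection $\mathcal O^s\to G$ and its dual, whose cokernels have length $\deg G$.
* **(C1)** If $G$ is semistable and $0\le\mu(G)\le2g-2$, then $h^0(G)\le s+\frac12\deg G$ [BGN].
* **(C2)** If $G$ is semistable and $\mu(G)<1$, then $h^0(G)\le s$ [BGN].
* **(C3)** If the curve is non-hyperelliptic, $G$ is semistable and $1\le\mu(G)\le2g-3$, then $2h^0(G)\le s+\deg G$ [Re].

### Line bundles

The inequalities in the next lemma are essentially those of [Sun, §2]. We also need the consequence for $\varphi_{2K}$.

**Lemma 2.1.** *Let $X$ be minimal of general type. Let $|L|$ have no fixed components, with $h^0(L)=m+1\ge2$.*

1. *Suppose $\varphi_L$ is generically finite. Then $L^2\ge2m-2$, and $L^2\ge 2m+2$ if the general member of $|L|$ is singular. If $L^2=2m-2$ and $KL\le2m$, then $\varphi_{2K}$ is not birational.*
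2. *Suppose $KL\le K^2$ and $L\not\equiv K$. Then $KL\ge2m$, and equality implies that $\varphi_{2K}$ is not birational.*

*Proof.* (1) Resolve the base points, of multiplicities $m_i$, and let $C$ be a general member of the resulting free system. It is smooth and irreducible, of genus $g$ say. We have
$$0<C^2=L^2-\sum m_i^2,\qquad 2g-2-C^2=KL+\sum m_i>0 .$$
Since $h^0(\mathcal O_C(C))\ge m$, Clifford's theorem gives $C^2\ge2m-2$. If the general member of $|L|$ is singular, then some $m_i\ge2$ by Bertini's theorem. This proves both inequalities.

If $L^2=2m-2$, there are no base points, $C$ is hyperelliptic, and $L|_C\sim(m-1)g^1_2$. Adjunction gives $2K|_C\sim(KL)\,g^1_2$ and $g=m+KL/2$. If $KL\le 2m$, then $KL\le g$, so the complete system of $2K|_C$ is composed with the hyperelliptic involution. The curves $C$ cover a dense subset of $X$, so $\varphi_{2K}$ is not birational.

(2) The Hodge index theorem gives $L^2\le(KL)^2/K^2\le KL$, with equality throughout only if $L\equiv K$. By parity, $L^2\le KL-2$. If $\varphi_L$ is generically finite, apply (1).

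Otherwise $L\equiv nf$, where $n\ge m$ and $f$ is an irreducible nef curve moving in a pencil. Suppose $Kf\le2$ and $f^2>0$. Parity gives $f^2\ge Kf$. Also $Kf\le KL\le K^2$, so the Hodge index theorem forces $f\equiv K$ and $n=1$, which is excluded.

Hence either $Kf\ge3$, or $Kf=2$ and $f^2=0$. Thus $KL\ge2m$, and equality gives a genus 2 fibration. In that case $\varphi_{2K}$ is not birational on the general fibre. ∎

## 3. Proof of Theorem C

Fix $0\ne\omega\in H^0(K_Y)$, with zero divisor $\Delta$. Put $V=H^0(E)$ and $c=c_1(E)$. Given a finite set of points, a general $r$-dimensional subspace of $V$ spans the fibre of $E$ at each of them.

Two general subspaces $W_1,W_2\subset V$ of dimension $r$ give exact sequences
$$0\to W_i\otimes\mathcal O_Y\to E\xrightarrow{\,p_i\,}A_i\to0. \tag{4}$$
The sheaf $A_i$ is supported on a divisor $C_i\in|c|$, possibly empty. Choose $W_1$ so that $C_1\cap\Delta$ is finite. Then choose $W_2$ so that $C_2$ avoids $C_1\cap\Delta$ and contains no component of $C_1$. Thus $Z=C_1\cap C_2$ is finite and disjoint from $\Delta$.

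**Step 1: a perfect pairing.** Let $\{i,j\}=\{1,2\}$. By (4), the sheaves $A_1,A_2$ have projective dimension at most one, so they have no nonzero subsheaves of finite length. Therefore
$$\mathcal Hom(A_i,A_j)=\mathcal Ext^2(A_i,A_j)=0,$$
while $\mathcal Ext^1(A_i,A_j)$ is supported on $Z$. Hence the only global Ext group that can be nonzero is $\operatorname{Ext}^1(A_i,A_j)=H^0(\mathcal Ext^1(A_i,A_j))$. By Riemann–Roch,
$$\dim\operatorname{Ext}^1(A_i,A_j)=-\chi(A_i,A_j)=c^2 .$$

Since $\omega$ is invertible near $Z$, multiplication by $\omega$ is an isomorphism
$$\operatorname{Ext}^1(A_2,A_1)\to\operatorname{Ext}^1(A_2,A_1\otimes K_Y).$$
By Serre duality, the pairing
$$\operatorname{Ext}^1(A_2,A_1)\times\operatorname{Ext}^1(A_1,A_2)\to H^2(K_Y)=\mathbb C,\qquad(\beta,\alpha)\mapsto\operatorname{tr}(\omega\cdot\beta\circ\alpha) \tag{5}$$
is therefore perfect. Here $\circ$ is the Yoneda product.

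**Step 2: two orthogonal subspaces.** Let $\epsilon_i\in\operatorname{Ext}^1(A_i,W_i\otimes\mathcal O_Y)$ be the class of (4). Then $\epsilon_i\circ p_i=0$. Define
$$\tau_{ij}:\operatorname{Hom}(W_i\otimes\mathcal O_Y,E)\to\operatorname{Ext}^1(A_i,A_j),\qquad\tau_{ij}(\phi)=p_j\circ\phi\circ\epsilon_i .$$
For all $\phi$ and $\psi$,
$$\tau_{21}(\psi)\circ\tau_{12}(\phi)=p_1\circ\psi\circ(\epsilon_2\circ p_2)\circ\phi\circ\epsilon_1=0 .$$
So the images of $\tau_{12}$ and $\tau_{21}$ are orthogonal for (5), and
$$\operatorname{rk}\tau_{12}+\operatorname{rk}\tau_{21}\le c^2. \tag{6}$$

**Step 3: their dimensions.** Suppose $\tau_{ij}(\phi)=0$. Applying $\operatorname{Hom}(-,A_j)$ to (4) shows that $p_j\phi$ extends to a map $E\to A_j$. Since
$$\operatorname{Ext}^1(E,W_j\otimes\mathcal O_Y)=H^1(E^\vee)\otimes W_j=0,$$
this map equals $p_ju$ for some $u\in\operatorname{End}E$. Then $\phi-u|_{W_i\otimes\mathcal O_Y}$ factors through $W_j\otimes\mathcal O_Y$, so it lies in $\operatorname{Hom}(W_i,W_j)$.

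It follows that $\dim\ker\tau_{ij}\le r^2+\dim\operatorname{End}E$, and hence
$$\operatorname{rk}\tau_{ij}\ge r\,h^0(E)-r^2-\dim\operatorname{End}E .$$
Together with (6), this proves the theorem. ∎

## 4. Dual pairs

In this section $X$ is any surface and $H$ is nef and big. For a bundle $E$, put
$$M_E=\ker\big(H^0(E)\otimes\mathcal O_X\to E\big).$$
This is a saturated subsheaf of a trivial bundle, and $H^0(M_E)=0$.

**Definition.** A *dual pair* $(P,Q)$ consists of two stable bundles of positive degree, together with a vector space $V$ and a complex
$$0\to Q^\vee\to V\otimes\mathcal O_X\to P\to0 \tag{7}$$
that is exact outside a finite set.

Dualizing (7) exchanges the roles of $P$ and $Q$. Since $H^0(P^\vee)=H^0(Q^\vee)=0$, the maps $V\to H^0(P)$ and $V^\vee\to H^0(Q)$ are injective. Call the pair *complete* if at least one of them is bijective.

For a dual pair we always write
$$a=\operatorname{rk}P,\qquad b=\operatorname{rk}Q,\qquad c=c_1(P)=c_1(Q),\qquad e=Hc .$$
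Then $\dim V=a+b$, and $|c|$ has no fixed components.

**Lemma 4.1.** *If $M_E\ne0$, there is a complete dual pair with*
$$\mu(P)\le\mu_{\max}(E),\qquad\mu(Q)\le-\mu_{\max}(M_E).$$

*Proof.* Call two bundles $G,G'$ *linked* if the map $H^0(G)\otimes H^0(G')\to H^0(G\otimes G')$ is not injective. This relation is symmetric. The kernel of the map is $\operatorname{Hom}(G'^\vee,M_G)$. So if $G$ and $G'$ are linked, then
$$M_G\ne0\quad\text{and}\quad-\mu_{\max}(M_G)\le\mu_{\max}(G'). \tag{8}$$

Put $G_0=E$. Given $G_i$ with $M_{G_i}\ne0$, choose a saturated stable subsheaf of $M_{G_i}$ of maximal slope, and let $G_{i+1}$ be its dual. Then $G_i$ and $G_{i+1}$ are linked. By (8), $M_{G_{i+1}}\neq0$, so the construction continues, and
$$\mu(G_1)=-\mu_{\max}(M_E),\qquad\mu(G_{i+2})\le\mu_{\max}(G_i)\quad(i\ge0). \tag{9}$$

The sheaf $G_{i+1}^\vee$ is saturated in $H^0(G_i)\otimes\mathcal O_X$, so it is a subbundle outside a finite set. Hence $G_{i+1}$ and its determinant are globally generated outside a finite set.

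If $\deg G_{i+1}=0$, this determinant is trivial. The Plücker coordinates of $G_{i+1}^\vee$ are then constant, so $G_{i+1}^\vee$ is a trivial bundle. This contradicts $H^0(M_{G_i})=0$. Thus $\deg G_{i+1}>0$.

For $i\ge1$ we have $\deg M_{G_i}=-\deg G_i$, because $G_i$ is generated outside a finite set. The inequality $\mu(G_{i+1}^\vee)\ge\mu(M_{G_i})$ therefore gives
$$0<\deg G_{i+1}\le\frac{\operatorname{rk}G_{i+1}}{\operatorname{rk}M_{G_i}}\,\deg G_i .$$
The degrees are integers, so for some $i\ge1$ we have $\operatorname{rk}G_{i+1}=\operatorname{rk}M_{G_i}$. By saturation, $G_{i+1}^\vee=M_{G_i}$.

So $G_i$ and $G_{i+1}$ form a complete dual pair. Let $P$ be the one with even index and $Q$ the one with odd index. The slope bounds follow from (9). ∎

**Proposition 4.2.** *If $q=0<p_g$, every complete dual pair satisfies*
$$2ab-2\le c^2\le e^2/H^2 .$$

*Proof.* The second inequality is the Hodge index theorem. For the first, we may assume by symmetry that $V^\vee=H^0(Q)$.

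Blow up points over the finite set where (7) is not exact, so as to resolve the rational map to the Grassmannian. We obtain $\pi:Y\to X$ and an exact sequence of bundles
$$0\to\widetilde Q^\vee\to V\otimes\mathcal O_Y\to\widetilde P\to0$$
that agrees with (7) over the complement of a finite subset of $X$. Restricting to that complement and extending over $X$ gives injections
$$H^0(\widetilde Q)\hookrightarrow H^0(Q),\qquad\operatorname{End}\widetilde P\hookrightarrow\operatorname{End}P=\mathbb C .$$

Hence $V^\vee\to H^0(\widetilde Q)$ is bijective. The dual sequence and $H^1(\mathcal O_Y)=0$ now give $H^1(\widetilde P^\vee)=0$. Also $h^0(\widetilde P)\ge\dim V=a+b$. Theorem C yields $c_1(\widetilde P)^2\ge2ab-2$.

Finally, $c_1(\widetilde P)-\pi^*c$ is $\pi$-exceptional, so $c_1(\widetilde P)^2\le c^2$. ∎

## 5. Proofs of Theorem B and Corollary D

*Proof of Theorem B.* Replacing $E$ by $E^{\vee\vee}$, we may assume that $E$ is a bundle. Put $k=\operatorname{rk}M_E$, so that $h^0(E)\le r+k$. We may assume $k>0$.

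The image of the evaluation map has degree at most $r\mu$, so $-\mu(M_E)\le r\mu/k$. Lemma 4.1 gives a complete dual pair with $e/a\le\mu$ and $e/b\le r\mu/k$. Put
$$t=\frac{\mu}{\sqrt{H^2}},\qquad s=\frac{e}{a\sqrt{H^2}} .$$
Then $0<s\le t$ and $c^2\le a^2s^2$, and
$$\frac kr\le\frac{\mu b}{e}=t\cdot\frac b{as}.$$
We must show that $k/r\le\max\{\mu/\delta,\ 1+t^2/2\}$.

*Case $ab=1$ and $c^2=0$.* The pencil $V$ is base point free. So $e\ge\delta$ and $k/r\le\mu/\delta$.

*Case $ab=1$ and $c^2\ge1$.* Here $s\ge1$, so $k/r\le t\le1+t^2/2$.

*Case $ab\ge2$.* Proposition 4.2 gives $a^2s^2\ge2ab-2\ge ab$. Therefore
$$\frac b{as}\le\min\Big\{s,\ \frac s2+\frac1s\Big\}.$$
The right side equals $s$ for $s\le\sqrt2$ and $s/2+1/s$ for $s\ge\sqrt2$, so it is increasing in $s$. As $s\le t$, it is at most $t/2+1/t$. Hence $k/r\le1+t^2/2$.

Sharpness is shown in §8. ∎

*Proof of Corollary D.* Take $H=K$. Every fibration of $X$ has fibres of genus at least 2, so $\delta\ge2$. The bundle $\Omega^1_X$ is $K$-semistable [En], so $\Omega^1_X(K)$ is semistable of slope $\frac32K^2$. Serre duality and Theorem B give
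$$h^2(T_X)=h^0(\Omega_X^1(K))\le4+\tfrac94K^2 .$$
Now use $h^0(T_X)=0$ and $\chi(T_X)=2K^2-10\chi(\mathcal O_X)$. ∎

## 6. Proof of Theorem A in cases (b) and (c)

Take $H=K$ and put $k=\operatorname{rk}M_E$. Since $h^0(E)\le r+k$, there is nothing to prove if $k=0$ or $2k<d$. Assume that $k>0$ and $d\le2k$.

As $\mu_{\min}(E)\ge0$, the image of the evaluation map has degree at most $d$. Lemma 4.1 gives a complete dual pair with
$$e<aK^2,\qquad \frac eb\le\frac dk\le2. \tag{10}$$
In case (b) we show that $e=2b$, which forces $d=2k$, and that $\varphi_{2K}$ is not birational. In case (c) we derive a contradiction. This proves all the assertions.

### Case (b)

If $a=1$, then $P$ is a line bundle without fixed components, with $h^0(P)\ge b+1$ and $e<K^2$. Lemma 2.1(2) gives both conclusions.

Let $a\ge2$. By Proposition 4.2 and (10),
$$2ab-2\le c^2\le\frac{e^2}{K^2}<ae\le2ab. \tag{11}$$
Thus $e\ge2b-1/a$, and so $e=2b$.

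Put $u=aK^2-2b\ge1$. From (11) we get $K^2(ab-1)\le2b^2$. This says $bu\le K^2=(2b+u)/a$, that is,
$$b(au-2)\le u .$$
On the other hand $au-2\ge u$. This is clear for $a\ge3$, and for $a=2$ it holds because $u$ is even. Hence $b=1$.

So $Q=\mathcal O(c)$ is a line bundle with $Kc=2$ and $h^0(Q)\ge a+1$. By (11) and parity, $c^2=2a-2$.

If $|c|$ were composed with a pencil, we would have $c\equiv nf$ with $a\le n\le Kc=2$. Then $a=n=2$ and $2=c^2=4f^2$, which is impossible. So $\varphi_c$ is generically finite. Lemma 2.1(1) now shows that $h^0(Q)=a+1$ and that $\varphi_{2K}$ is not birational.

### Case (c)

Let $D\equiv K$ be the given curve. Its genus is $g=K^2+1\ge3$.

**Step 1: $V\to H^0(P|_D)$ and $V^\vee\to H^0(Q|_D)$ are injective.** The first map is injective because $P(-D)$ is stable of negative slope.

The bundle $Q(-D)$ is stable of slope at most $2-K^2\le0$. Suppose it has a nonzero section. Then $b=1$, $e=K^2=2$ and $h^0(Q(-D))=1$. By (10) we have $a\ge2$, so $h^0(Q)\ge3$. The line bundle $Q|_D$ then has degree 2 and $h^0\ge2$, which is impossible on a non-hyperelliptic curve. So the second map is injective too.

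**Step 2: $\mu_{\min}(P|_D)\ge1$.** Restrict the dual of (7) to $D$. This shows that $H^0(P^\vee|_D)$ injects into the kernel of $V^\vee\to H^0(Q|_D)$, which is zero. So every nonzero quotient bundle $G$ of $P|_D$ is generically generated and has $h^0(G^\vee)=0$. By (C0), $\mu(G)\ge1$.

**Step 3: the part of large slope.** Let $P'\subset P|_D$ be the term of the Harder–Narasimhan filtration that collects the slopes greater than $2g-3$. It may be zero. Let $a'$ be its rank and $e'$ its degree, and put
$$V'=V\cap H^0(P'),\qquad n'=\dim V' .$$
Serre duality and (C2) give $h^1(P')\le a'$. By Riemann–Roch,
$$n'\le e'-a'K^2+a'. \tag{12}$$
We claim that also
$$n'<a+a'K^2. \tag{13}$$

We may assume $V'\ne0$. Let $I\subset P$ be the subsheaf generated by $V'$ on $X$. Let $s$ be its rank and $J$ its saturation in $P$. The space $V'$ injects into $H^0(I^{\vee\vee}|_D)$ and generically generates this bundle. By (C0),
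$$n'\le s+\deg I .$$

At the generic point of $D$, the sheaf $J$ is a subbundle of $P$. There the map $I|_D\to J|_D$ has rank at most $a'$, since $V'\subset H^0(P')$. So the determinant of $I\to J$ vanishes along $D$ to order at least $s-a'$. Since $K$ is nef and $P$ is stable of slope less than $K^2$,
$$\deg I+(s-a')K^2\le\deg J<sK^2 .$$
Hence $\deg I<a'K^2$, and (13) follows.

**Step 4: conclusion.** Adding (12) and (13) gives $2n'<a+a'+e'$. By Step 2, the Harder–Narasimhan slopes of $P''=P|_D/P'$ lie in $[1,2g-3]$. So (C3) gives $2h^0(P'')\le(a-a')+(e-e')$. Therefore
$$2(a+b)=2\dim V\le2n'+2h^0(P'')<2a+e .$$
Thus $e>2b$, contradicting (10). ∎

## 7. Proof of Theorem A in case (a)

**Lemma 7.1.** *Let $X$ be minimal of general type with $p_g\geq 1$. At least one of the following holds.*

* *(α) $|K|$ has no fixed components, and its general member is smooth and irreducible.*
* *(β) $K^2\ge2p_g-2$, with equality only if $\varphi_{2K}$ is not birational.*

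*Proof.* We may assume that $p_g\ge2$ and that (α) fails. If $|K|$ has a fixed component, apply Lemma 2.1(2) to its moving part. If it has none and $\varphi_K$ is generically finite, the general member is irreducible, hence singular. Then Lemma 2.1(1) gives $K^2\ge2p_g$.

In the remaining case $K\equiv nf$, where $n\ge p_g-1$, $f^2\ge1$, and $f$ is an irreducible curve moving in a pencil. If $n=1$, then $p_g=2$ and the general member is singular at a base point, so $K^2\ge4$. If $n\ge2$, then $Kf=nf^2$ has the parity of $f^2$, so $Kf\ge3$. Then $K^2\ge3n>2p_g-2$. ∎

Let $E$ be as in (a). Then $p_g\ge1$, and $r$ general sections of $E^\vee\otimes\mathcal O(K)$ give an injection $E\subset\mathcal O(K)^{\oplus r}$.

**Suppose (α) holds.** Any nonzero map $\mathcal O(K)\to E$ would be split by a multiple of one of the projections $E\to\mathcal O(K)$. So $H^0(E(-K))=0$, and $h^0(E)\le h^0(E|_D)$ for $D\in|K|$.

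Take $D$ general, of genus $g=K^2+1$. The bundle $E|_D$ is generically generated and injects into $\mathcal O_D(K)^{\oplus r}$. Its Harder–Narasimhan slopes therefore lie in $[0,g-1]$, and (C1) gives $h^0(E|_D)\le r+d/2$.

If $\varphi_{2K}$ is birational, then $D$ is non-hyperelliptic, because $K_D=2K|_D$. If also $d>0$, some Harder–Narasimhan factor has positive slope. For that factor, (C2) or (C3) makes the inequality strict.

**Suppose (β) holds.** Let $V_j=H^0(E)\cap H^0(\mathcal O(K)^{\oplus j})$, using the first $j$ summands. Let $E_j$ be the saturation in $E$ of the subsheaf generated by $V_j$. Then $E_j\subset\mathcal O(K)^{\oplus j}$, so $H^0(E_j)=V_j$. Also $E_0=0$ and $E_r=E$.

The space $U=V_j/V_{j-1}$ has dimension at most $p_g$. It injects into the sections of the torsion-free sheaf $G=E_j/E_{j-1}$, and it generates $G$ generically. In particular $\deg G\ge0$. Put $s=\operatorname{rk}G$ and $k=\dim U-s\ge0$. Summing over $j$, we see that it suffices to prove the following claim.

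*Claim. If $k\ge1$ and $\deg G\le2k$, then $\deg G=2k$ and $\varphi_{2K}$ is not birational.*

Let $G'\subset G$ be the subsheaf generated by $U$. Outside a finite set, $s-1$ general elements of $U$ give an exact sequence
$$0\to\mathcal O^{s-1}\to G'\to\det G'\to0 .$$
Hence $h^0(\det G')\ge k+1$. The moving part $L$ of $|\det G'|$ satisfies
$$KL\le\deg G\le2k\le2p_g-2\le K^2 .$$
If $L\equiv K$, all these are equalities, and (β) gives the claim. Otherwise Lemma 2.1(2) gives it. ∎

## 8. Sharpness

**Stable bundles of every rank attain Theorem A.** Let $\pi:X\to\mathbb P^2$ be a double cover branched along a smooth octic. Then $\mathcal O(K)=\pi^*\mathcal O(1)$, $K^2=2$, $p_g=3$ and $q=0$. For each $r\ge1$ there is a stable bundle $S$ on $\mathbb P^2$ with a resolution
$$0\to\mathcal O(-1)^{r-1}\to\mathcal O^{2r-1}\to S\to0 .$$
For $r=1$ take $\mathcal O$, and for $r=2$ take $T_{\mathbb P^2}(-1)$. For $r\ge3$ the slope $(r-1)/r$ exceeds $(\sqrt5-1)/2$, so a general such cokernel is a stable bundle [CHS, Theorem 5.1].

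The pullback $E=\pi^*S$ is polystable [HL, Lemma 3.2.3]. It is simple, since
$$\operatorname{End}E=\operatorname{End}S\oplus\operatorname{Hom}(S,S(-4))=\mathbb C .$$
So $E$ is stable. It has $d=2r-2<rK^2$ and $h^0(E)\ge2r-1=r+d/2$, so equality holds in Theorem A(b).

**Genus 2 fibrations.** Suppose $q=0<p_g$ and $K^2\ge10$. If equality holds in Theorem A(b) with $d>0$, then $\varphi_{2K}$ is not birational. By Reider's theorem [Rei], $X$ then has a genus 2 fibration.

Conversely, such a fibration has base $\mathbb P^1$, since $q=0$. If $f$ is a fibre, then $\mathcal O(f)^{\oplus r}$ is semistable with $d=2r$ and $h^0=2r$, so it attains equality.

**The excluded case.** On a surface with $K^2=2p_g-4$, the bundle $\mathcal O(K)^{\oplus r}$ has $h^0=2r+d/2$. So the condition on direct summands in (a) cannot be dropped, and $\mu_{\max}<K^2$ in (b) cannot be weakened to $\mu_{\max}\le K^2$.

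**Theorem B.** The last example attains the quadratic term with $H=K$. So does $\mathcal O(mH)^{\oplus r}$ on a polarized K3 surface, for every $m\ge1$. The linear term is attained by $\mathcal O(mf)^{\oplus r}$, where $f$ is a fibre of degree $\delta$.

## References

[BGN] L. Brambila-Paz, I. Grzegorczyk, P. E. Newstead, *Geography of Brill–Noether loci for small slopes*, J. Algebraic Geom. 6 (1997).

[Bu] D. C. Butler, *Normal generation of vector bundles over a curve*, J. Differential Geom. 39 (1994).

[Ca] F. Catanese, *On the moduli spaces of surfaces of general type*, J. Differential Geom. 19 (1984).

[CHR] I. Coskun, J. Huizenga, N. Raha, *Brill–Noether theory on the projective plane for bundles with many sections*, arXiv:2409.18008.

[CHS] I. Coskun, J. Huizenga, G. Smith, *Stability and cohomology of kernel bundles on projective space*, arXiv:2204.10247.

[CMR] L. Costa, I. Macías Tarrío, L. Roa-Leguizamón, *Clifford's theorem for coherent systems on surfaces*, arXiv:2408.00188.

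[En] I. Enoki, *Stability and negativity for tangent sheaves of minimal Kähler spaces*, in Lecture Notes in Math. 1339, Springer, 1988.

[FL] S. Feyzbakhsh, C. Li, *Higher rank Clifford indices of curves on a K3 surface*, arXiv:1810.10825.

[GK] S. Geiger, A. Kretschmer, *On the Brill–Noether theory of sheaves on regular surfaces*, arXiv:2609.06824.

[HL] D. Huybrechts, M. Lehn, *The Geometry of Moduli Spaces of Sheaves*, 2nd ed., Cambridge University Press, 2010.

[Lan] A. Langer, *Moduli spaces of sheaves in mixed characteristic*, Duke Math. J. 124 (2004).

[Laz] R. Lazarsfeld, *Brill–Noether–Petri without degenerations*, J. Differential Geom. 23 (1986).

[Mu] S. Mukai, *Symplectic structure of the moduli space of sheaves on an abelian or K3 surface*, Invent. Math. 77 (1984).

[Ra] N. Raha, *Higher rank Clifford's theorem on the smooth quadric*, arXiv:2510.16323.

[Re] R. Re, *Multiplication of sections and Clifford bounds for stable vector bundles on curves*, Comm. Algebra 26 (1998).

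[Rei] I. Reider, *Vector bundles of rank 2 and linear systems on algebraic surfaces*, Ann. of Math. 127 (1988).

[Sun] H. Sun, *On the Clifford theorem for surfaces*, arXiv:1203.0719.
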